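# Heavy Higgs boson mass limits in a Left-Right Symmetric Model with singlet-quark mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heavy bi-doublet scalars of the $SU(3)_C\otimes SU(2)_L\otimes U(1)_L\otimes SU(2)_R\otimes U(1)_R$ model. An earlier simulation found that the 14 TeV LHC with 3000 fb$^{-1}$ would probe its charged Higgs boson with $2.77\sigma$ significance at 750 GeV and $1.38\sigma$ at 1.2 TeV. The familiar meson-mixing limits on Left-Right models assume a unitary right-handed quark mixing matrix, which is lost when the down quarks mix with the singlet quarks of this model. We derive a sum rule that holds for any such mixing, provided the Yukawa sector respects parity or charge conjugation. At leading order, and barring cancellations with other heavy states, existing data then require a charged Higgs mass above 22, 12, 7.4 and 1.4 TeV when the largest mixing angle is $0^\circ$, $45^\circ$, $60^\circ$ and $80^\circ$. A restriction on this angle is unavoidable: we construct parity-symmetric couplings, with all angles below $88.4^\circ$, for which the tree-level contribution of these scalars to $K$, $B_d$ and $B_s$ mixing vanishes.

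## 1 Introduction

Left-Right (LR) symmetric extensions of the Standard Model (SM) place the Higgs doublet in a bi-doublet, and so predict further neutral and charged scalars. The $E_6$-inspired 32121 model [2] is one such extension. LHC searches bound its charged scalar $H_1^\pm$ above 720 GeV, and its neutral scalars $h_2^0,\xi_2^0$ above 800 GeV [2]. These limits are still in use [3]. Bhattacharyya [1] simulated the associated production of these particles. With a multivariate analysis, a charged Higgs of 750 GeV gives $2.77\sigma$ ($4.58\sigma$) and one of 1.2 TeV gives $1.38\sigma$ ($3.66\sigma$) at 14 (27) TeV.

In the minimal LR model the neutral scalars mediate meson mixing at tree level [4, 5], and $B$ oscillations put them above 20 TeV [6]. This limit relies on the right-handed mixing matrix being the CKM matrix up to phases. It weakens greatly if the discrete LR symmetry is given up [7, 8]. It can also be avoided with additional fields or operators [9], or by exchanging the right-handed down quarks with the singlet quarks of $E_6$ [10].

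The Yukawa Lagrangian of [1] contains terms that mix the down quarks with singlet quarks, although their effects were not studied there. The mixing angles are ratios of large mass scales and need not be small. The right-handed mixing matrix is then neither unitary nor fixed by the CKM matrix, so the limits of [4–6] do not apply. We know of no limit covering this situation. Our results are the following.

- A mass-weighted sum rule prevents the flavour-changing couplings from all being small.
- It gives a mass limit in closed form, depending only on the largest mixing angle $\theta$. For $\theta=0$ this reproduces the known limit of about 20 TeV. The extension to $\theta>0$ is new, and it excludes the whole mass range studied in [1] for every $\theta\le80^\circ$.
- Explicit parity-symmetric solutions show that no limit of this kind extends to $88.4^\circ$.

These are indirect limits, obtained analytically from published data. We perform no collider simulation.

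Section 2 describes the model, Section 3 derives the limits and the solutions that escape them, and Section 4 concludes.

## 2 Description of the 32121 Model

### 2.1 Gauge sector

The gauge group is broken by a bi-doublet $\Phi_B$, a right-handed doublet $\Phi_R$ and a singlet $\Phi_S$. There is also a left-handed doublet $\Phi_L$. We use the vacuum of [1, 2]:

$$
\langle\Phi_B\rangle=\tfrac1{\sqrt2}\,{\rm diag}(k_1,0),\qquad \langle\Phi_L\rangle=0,\qquad k_1=246\ {\rm GeV}\ll v_R,\,v_S .
$$

The three non-zero vacuum expectation values can be made real by gauge transformations. The bosons $W'$, $Z'$ and $A'$ acquire their masses from $v_R$ and $v_S$.

### 2.2 Fermion sector

The $U(1)_L\otimes U(1)_R$ charges of the fields we need are given in Table 1.

| $Q_L$ | $Q_R$ | $D_L$ | $D_R$ | $\Phi_B$ | $\Phi_L$ | $\Phi_R$ | $\Phi_S$ |
|---|---|---|---|---|---|---|---|
| $(\frac16,0)$ | $(0,\frac16)$ | $(-\frac13,0)$ | $(0,-\frac13)$ | $(\frac16,-\frac16)$ | $(\frac16,\frac13)$ | $(-\frac13,-\frac16)$ | $(-\frac13,\frac13)$ |

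*Table 1: Abelian charges. $D_{L,R}$ are the singlet quarks of the $\mathbf{27}$ of $E_6$.*

With $\tilde\Phi_B=\sigma_2\Phi_B^*\sigma_2$ and $\tilde\Phi_R=-i\sigma_2\Phi_R^*$, the quark Yukawa Lagrangian is

$$
-\mathcal L_Y=\bar Q_L\Big(y\,\Phi_B+\tilde y\,\frac{\sqrt2\,\Phi_S^*}{v_S}\,\tilde\Phi_B\Big)Q_R+\bar Q_Lf\,\Phi_LD_R+\bar Q_Rf'\,\tilde\Phi_RD_L+\bar D_L\,y_S\Phi_SD_R+{\rm h.c.}\tag{1}
$$

This differs from the form printed in [1] in two respects.

- The operator $\bar Q_L\tilde\Phi_BQ_R$ has charges $(-\frac13,\frac13)$, so gauge invariance requires the factor $\Phi_S^*$. After symmetry breaking it is the usual coupling $\tilde y$.
- We give $D$ the electric charge $-\frac13$, as $E_6$ and the mixing terms require. The table in [1], read literally, gives $+\frac13$. That forbids mixing and is the case $\theta=0$ below.

The LR symmetry may be parity $\mathcal P$ or charge conjugation $\mathcal C$ [6]. We assume that it holds in Eq. (1), so that

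$$
y=y^\ddagger,\qquad \tilde y=\tilde y^\ddagger,\tag{2}
$$

where $\ddagger$ means $\dagger$ for $\mathcal P$ and transposition for $\mathcal C$. Our limits need no assumption about the flavour structure of $f$, $f'$ or $y_S$.

The fields $D_L$ pair with three combinations of $d_R$ and $D_R$ through the mass term $\bar D_L(f'^\dagger v_R\,d_R+y_Sv_S\,D_R)/\sqrt2$. The three orthogonal combinations $d'_R$ are the light quarks, and

$$
d_R=W\,d'_R+\text{heavy fields}.
$$

Since $W$ is a $3\times3$ block of a unitary matrix, its singular values are the cosines of three mixing angles. Let $\theta$ be the largest angle and $c_\theta=\cos\theta$. Then for every row vector $u$,

$$
c_\theta\|u\|\le\|uW\|\le\|u\|,\tag{3}
$$

and the same holds with $W^\ddagger$ in place of $W$.

We may rotate $Q_L$ by any unitary matrix without spoiling Eq. (2), provided $Q_R$ is rotated by the same matrix ($\mathcal P$) or its complex conjugate ($\mathcal C$). Together with a rotation of $d_R'$, this diagonalises the light down-quark masses:

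$$
\tilde y\,W=\hat y_d,\qquad yy^\dagger=V^\dagger\hat y_u^2V .\tag{4}
$$

Here $V$ is the CKM matrix, and $\hat y_{u,d}$ are diagonal with entries $\sqrt2\,m_i/k_1$. All quarks are massive, so $\tilde y$ and $W$ are invertible.

Write $y=V^\dagger\hat y_uV'$ with $V'$ unitary. By Eq. (2), $y^\dagger y$ equals $yy^\dagger$ or its complex conjugate. The up-type masses are distinct, so $V'$ equals $V$ or $V^*$ up to a phase in each row. Therefore

$$
\Big|\,|y_{ij}|-y_t|V_{ti}V_{tj}|\,\Big|\le y_c|V_{ci}V_{cj}|+y_u|V_{ui}V_{uj}| .\tag{5}
$$

With the inputs of Appendix A this gives, in units of $y_t$,

$$
\begin{gathered}
0.0401\le|y_{bs}|=|y_{sb}|\le0.0405,\qquad 0.00876\le|y_{bd}|=|y_{db}|\le0.00884,\\
|y_{ss}|\le0.0051,\qquad |y_{sd}|=|y_{ds}|\le0.00115,\qquad |y_{dd}|\le0.00027 .
\end{gathered}\tag{6}
$$

### 2.3 Scalar sector

In this vacuum $h_2^0$ and $\xi_2^0$ are degenerate and do not mix with other scalars [1, 2]. They form one complex field $\phi=(h_2^0+i\xi_2^0)/\sqrt2$, whose mass we call $M$. From Eq. (1),

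$$
-\mathcal L\supset\phi\,\bar d_LY d'_R+H_1^+\,\bar u_LVY d'_R+\phi^*\,\bar u_L\,V\tilde yV'^\dagger u_R+{\rm h.c.},\qquad Y=yW,\tag{7}
$$

where $u_{L,R}$ are mass eigenstates. For $W=1$ one has $|Y_{bb}|\simeq y_t$, the coupling that drives the production processes of [1].

## 3 Analysis of the Heavy Scalars

We work at leading order: tree-level Yukawa relations, leading-logarithmic QCD running, and the leading power of $k_1/v_{R,S}$. The remaining heavy states have effects that fall as $1/v_{R,S}^2$ at fixed couplings. As is customary, we assume that these do not cancel the effects of the bi-doublet. For $\theta=0$ the $W$–$W'$ loops are known to add constructively [6].

Table 2 lists the benchmark points of [1], together with two quantities computed below.

| | $M$ [TeV] | $m_{H_1^\pm}$ [TeV] | Significance in [1], 14 (27) TeV | $\Delta\rho$ | $h_s$ at $\theta=0$ |
|---|---|---|---|---|---|
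| BP1 | 1 | 0.75 | 3.87 (10.45) | 0.0087 | $>63$ |
| BP2 | 0.8 | 0.75 | 2.77 (4.58) | 0.00035 | $>98$ |
| BP3 | 1 | 1.2 | 1.38 (3.66) | 0.0056 | $>63$ |
| BP4 | 1.2 | 1 | 2.52 (6.52) | 0.0056 | $>43$ |

*Table 2: The benchmark points. Data require $\Delta\rho<0.0007$ and $h_s<0.12$.*

### 3.1 Mass splitting

A limit on $M$ carries over to $m_\pm\equiv m_{H_1^\pm}$ through the standard one-loop result for a split doublet [11],

$$
\Delta\rho=\frac1{16\pi^2k_1^2}\left[M^2+m_\pm^2-\frac{4M^2m_\pm^2}{M^2-m_\pm^2}\ln\frac M{m_\pm}\right]\ \ge\ \frac{(M-m_\pm)^2}{16\pi^2k_1^2}.
$$

The electroweak fit gives $\rho_0=1.00031\pm0.00019$ [11]. At two standard deviations,

$$
|M-m_\pm|<82\ {\rm GeV}.\tag{8}
$$

This already removes BP1, BP3 and BP4, whatever the quark couplings. It does not constrain the overall mass scale, to which we now turn.

### 3.2 The mixing amplitude

Integrating out $\phi$ gives $\mathcal H=-J^\dagger J/M^2$ with $J=\bar d_LYd'_R$. For $q=d,s$ its $\Delta B=2$ part is

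$$
\mathcal H=-\frac{Y_{qb}Y_{bq}^*}{M^2}\,(\bar q_Lb_R)(\bar q_Rb_L).\tag{9}
$$

Let $h_q$ be the modulus of the ratio of this amplitude to the SM one, and define

$$
x_q=\left|\frac{Y_{qb}}{y_{qb}}\right|,\qquad z_q=\left|\frac{Y_{bq}}{y_{bq}}\right| .
$$

The CKM factors cancel in the ratio, and Appendix A gives

$$
h_q\ge\left(\frac{8\ {\rm TeV}}M\right)^2x_q\,z_q .\tag{10}
$$

A global fit that lets the CKM parameters and the new phases float finds [12]

$$
h_d<0.26,\qquad h_s<0.12\qquad(95\%\ {\rm CL}).\tag{11}
$$

Without mixing, $x_q=z_q=1$. With mixing, individual entries of $Y$ can vanish, so we must bound the products $x_qz_q$ for every admissible $W$.

### 3.3 Lower limits on the couplings

By Eq. (4), $W\hat y_d^{-1}=\tilde y^{-1}$, and by Eq. (2) this matrix is invariant under $\ddagger$. Hence

$$
W\hat y_d^{-1}=\hat y_d^{-1}W^\ddagger,\qquad |W_{ij}|=\frac{m_j}{m_i}\,|W_{ji}| .\tag{12}
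$$

The matrix $X=W^{-1}=\hat y_d^{-1}\tilde y$ likewise obeys $|X_{ij}|=(m_j/m_i)|X_{ji}|$.

**• The sum rule.** Equation (12) gives $Y\hat y_d^{-1}=(y\,\hat y_d^{-1})\,W^\ddagger$. Applying Eq. (3) to row $i$,

$$
c_\theta^2\sum_j\frac{|y_{ij}|^2}{m_j^2}\ \le\ \sum_j\frac{|Y_{ij}|^2}{m_j^2}\ \le\ \sum_j\frac{|y_{ij}|^2}{m_j^2}.\tag{13}
$$

For $i=b$ the weights $1/m_j^2$ outweigh the CKM suppression, so the flavour-changing entries dominate the outer sums.

Put $N_q=m_b|y_{bq}|/(m_qy_t)$. Since $|Y_{bb}|\le\|y\|\,\|W\|\le y_t$, the left inequality implies

$$
N_d^2z_d^2+N_s^2z_s^2+1\ \ge\ c_\theta^2\,(N_d^2+N_s^2).
$$

Equation (6) gives $N_d^2+N_s^2\ge(1060\times0.00876)^2+(53\times0.0401)^2>90$. Thus

$$
\max(z_d,z_s)^2\ \ge\ c_\theta^2-0.11^2 .\tag{14}
$$

Mixing can remove one of $Y_{bd}$ and $Y_{bs}$, but it cannot remove both unless $c_\theta\le0.11$.

**• The opposite chirality.** By Eq. (3), row $q$ of $Y$ has norm at least $c_\theta|y_{qb}|$. Its first two entries are

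$$
(Y_{qd},Y_{qs})=(y_{qd},y_{qs})\,W_{2}+y_{qb}\,(W_{bd},W_{bs}),
$$

where $W_2$ is the upper-left $2\times2$ block of $W$, with $\|W_2\|\le1$.

For both values of $q$, Eq. (6) gives $\|(y_{qd},y_{qs})\|\le0.14\,|y_{qb}|$. Equation (12) gives

$$
\|(W_{bd},W_{bs})\|\le\frac{m_s}{m_b}\,\|(W_{db},W_{sb})\|\le0.02 .
$$

The first two entries therefore have norm at most $0.16\,|y_{qb}|$, and the third must supply the rest:

$$
x_q^2\ \ge\ c_\theta^2-0.16^2,\qquad q=d,s.\tag{15}
$$

**• Moderate mixing.** The limit on $h_s$ is the tighter one, so it pays to bound $z_s$ separately. Let $\delta=1/c_\theta-1$. The singular values of $X$ lie in $[1,1+\delta]$, so its singular value decomposition gives

$$
X=(1+\delta/2)\,O+E,\qquad O\ \text{unitary},\qquad\|E\|\le\delta/2 .
$$

In a unitary matrix, the off-diagonal parts of row $j$ and column $j$ have equal norms. In $X$ these two norms therefore differ by at most $\delta$.

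For $j=b$, the row norm is at most $m_s/m_b=1/53$ times the column norm. For $j=d$, the column norm is at most $m_d/m_s=1/20$ times the row norm. It follows that

$$
|X_{bs}|\le\frac{\delta}{52},\qquad |X_{ds}|\le\frac{20}{19}\,\delta .
$$

Equations (6) and (12) also give

$$
|Y_{bd}|\le|y_{bd}|+\frac{m_d}{m_s}|y_{bs}|+\frac{m_d}{m_b}\,y_t\le0.012\,y_t .
$$

Now $y=YX$, so $y_{bs}=Y_{bd}X_{ds}+Y_{bs}X_{ss}+Y_{bb}X_{bs}$, with $|X_{ss}|\le1/c_\theta$. Hence

$$
|y_{bs}|\le\frac{|Y_{bs}|}{c_\theta}+0.032\,\delta\,y_t\le\frac{|Y_{bs}|}{c_\theta}+\delta\,|y_{bs}| ,
$$

which is

$$
z_s\ \ge\ 2c_\theta-1 .\tag{16}
$$

### 3.4 Mass limits

Apply Eq. (10) to the meson with the larger $z_q$. Whichever it is, $h_q<0.26$. Equations (14) and (15) then give our main result, valid for $c_\theta>0.16$, that is for $\theta<80.8^\circ$:

$$
\boxed{\,M>15.6\ {\rm TeV}\times\Big[(c_\theta^2-0.16^2)(c_\theta^2-0.11^2)\Big]^{1/4}\,}\tag{17}
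$$

For $\theta<60^\circ$, Eqs. (15) and (16) with $h_s<0.12$ give in addition

$$
\boxed{\,M>23\ {\rm TeV}\times(c_\theta^2-0.16^2)^{1/4}\,(2c_\theta-1)^{1/2}\,}\tag{18}
$$

Both limits hold for $\mathcal P$ and for $\mathcal C$, for all phases and all orientations of the mixing in flavour space. The number of singlet quarks never entered the derivation.

Table 3 shows the stronger of the two limits, lowered by 82 GeV according to Eq. (8) and rounded down. Its last row uses the sensitivities $h_d<0.049$ and $h_s<0.044$ projected in [12] for 300 fb$^{-1}$ at LHCb and 250 ab$^{-1}$ at Belle II. These raise the two prefactors to 36.1 and 38.1 TeV.

| $\theta$ | $0^\circ$ | $15^\circ$ | $30^\circ$ | $45^\circ$ | $60^\circ$ | $70^\circ$ | $80^\circ$ |
|---|---|---|---|---|---|---|---|
| Existing data | 22 | 21 | 18 | 12 | 7.4 | 4.7 | 1.4 |
| Projected | 37 | 35 | 30 | 24 | 17 | 11 | 3.3 |

*Table 3: Lower limits, in TeV, on the masses of $H_1^\pm$, $h_2^0$ and $\xi_2^0$.*

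All four benchmark points are excluded for $\theta\le80^\circ$. At $\theta=45^\circ$ the limit is ten times the largest mass studied in [1]. The last column lies near the zero of Eq. (17), so it is the most sensitive to the inputs and to higher orders.

### 3.5 Nearly maximal mixing

We now show that some restriction on $\theta$ is necessary. The amplitude in Eq. (9), and its kaon analogue, vanish if $Y$ is triangular. An approximately triangular $Y$ was obtained in [7] by choosing a unit right-handed mixing matrix, which abandons Eq. (2). Singlet mixing allows an exactly triangular $Y$ with parity intact.

Take the positive matrix $y=V^\dagger\hat y_uV$ and its Cholesky factorisation $y=U\Delta U^\dagger$. Here $\Delta$ is positive diagonal, and $U$ is upper triangular with unit diagonal, in the order $d,s,b$. For any real invertible $a={\rm diag}(a_1,a_2,a_3)$, choose the Hermitian matrix

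$$
\tilde y=y_b\,U a^{-1}U^\dagger .
$$

Equations (4) and (7) then give

$$
W=(U^\dagger)^{-1}a\,U^{-1}\frac{\hat y_d}{y_b},\qquad Y=U\Delta\,a\,U^{-1}\frac{\hat y_d}{y_b}.\tag{19}
$$

Every factor of $Y$ is upper triangular, so

$$
Y_{sd}=Y_{bd}=Y_{bs}=0,\qquad Y_{bb}=a_3\,y_{bb}\simeq a_3\,y_t .
$$

Any such $W$ with $\|W\|<1$ can be realised in Eq. (1). Use the polar decomposition $W=G^{1/2}O$, with $G=WW^\dagger$ and $O$ unitary, and set

$$
f=f'=\frac{\sqrt2M_D}{v_R}\,(1-G)^{1/2},\qquad y_S=\frac{\sqrt2M_D}{v_S}\,G^{1/2}.
$$

These couplings respect parity. The three heavy quarks have the common mass $M_D$. The light states are given by $d_R=G^{1/2}O\,d'_R$ and $D_R=-(1-G)^{1/2}O\,d'_R$, as required.

Appendix B verifies the following two examples.

- **Point I**, $a=(90,\,11,\,0.5)$, has $\|W\|<1$ and $\theta<88.4^\circ$. The smallest angle at which the tree-level $B$-mixing limit can disappear therefore lies between $80.8^\circ$ and $88.4^\circ$.
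- **Point II**, $a=(40,\,-1,\,0.95)$, has $\|W\|<1$, and its $h_2^0b\bar b$ and $H_1^+\bar t_Lb_R$ couplings are about 95% of their unmixed values. It retains about 90% of the production rates used in [1].

At both points, tree-level $D^0$ mixing is acceptable for $M\ge800$ GeV. BP2 thus survives the tests of this paper in the region of nearly maximal mixing, where the direct search of [1] remains useful. The zeros of $Y$ are a choice of couplings and are not protected by a symmetry. We have not fitted these points to other observables.

## 4 Conclusions

We have bounded the heavy Higgs masses of the 32121 model while allowing the down quarks to mix with the singlet quarks. Although the right-handed mixing matrix is no longer unitary, LR symmetry enforces the sum rule (13), which keeps a flavour-changing coupling alive up to very large angles.

Under the assumptions stated at the start of Section 3, existing data place the charged Higgs above 22 TeV without mixing, above 12 TeV for $\theta\le45^\circ$ and above 1.4 TeV for $\theta\le80^\circ$. The previous limit in this model was 720 GeV, and the projected sensitivity at 1.2 TeV was below $4\sigma$ even at a 27 TeV collider.

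A signal at the masses considered in [1] would require $\theta>80^\circ$, so that some combination of the light right-handed down quarks is about 97% or more $SU(2)_R$ singlet. We have shown that this is compatible with exact parity. We have not determined the precise critical angle between $80.8^\circ$ and $88.4^\circ$.

## Appendix A: Numerical inputs and the mixing amplitude

We use the central CKM parameters from the fit of [12] that allows new physics in mixing. They give

$$
\begin{gathered}
|V_{ud}|=|V_{cs}|=0.974,\quad |V_{us}|=|V_{cd}|=0.225,\quad |V_{ub}|=0.0037,\quad |V_{cb}|=0.0411,\\
|V_{td}|=0.00881,\quad |V_{ts}|=0.0403,\quad |V_{tb}|=0.999 .
\end{gathered}
$$

The mass ratios, at a common scale, are $m_b/m_s=53$, $m_s/m_d=20$, $m_c/m_t=0.0036$ and $m_u/m_t=7.5\times10^{-6}$.

In units of $f_{B_q}^2M_{B_q}^2$, the SM matrix element has modulus

$$
\frac{G_F^2M_W^2}{4\pi^2}\,|V_{tq}V_{tb}|^2\,S_0\;\frac23\,\eta_B\hat B_q .
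$$

We take $G_F^2M_W^2/4\pi^2=2.226\times10^{-8}$ GeV$^{-2}$, $S_0=2.31$ for $m_t(m_t)=163$ GeV, and $\eta_B=0.5522$ [12].

Lattice QCD gives $\hat B_s=1.232(53)$ and $\hat B_d=1.222(61)$ [13]. In the same units, the matrix element of $(\bar q_Lb_R)(\bar q_Rb_L)$ at the scale $m_b$ is $R_q/4$, with $R_s=3.65(15)$ and $R_d=3.82(18)$ [13].

At leading logarithmic order, the coefficient of this operator runs as the square of a quark mass [6]. We may therefore evaluate $Y$ at $m_t$, where $y_t^2=0.877$, and multiply by

$$
\eta=\left[\frac{\alpha_s(m_b)}{\alpha_s(m_t)}\right]^{24/23}=\left(\frac{0.225}{0.108}\right)^{24/23}=2.15 .
$$

The next-to-leading value is 2.25 [6], so this choice is conservative. We obtain

$$
h_q=\frac{\Lambda_q^2}{M^2}\,\frac{|Y_{qb}Y_{bq}|}{y_t^2|V_{tq}V_{tb}|^2},\qquad
\Lambda_q^2=\frac{3\pi^2\,y_t^2\,\eta\,R_q}{2\,G_F^2M_W^2\,S_0\,\eta_B\hat B_q},
$$

which gives $\Lambda_s=8.6$ TeV and $\Lambda_d=8.8$ TeV.

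By Eq. (5), $|y_{qb}y_{bq}|\ge0.99\,y_t^2|V_{tq}V_{tb}|^2$. Replacing $0.99\,\Lambda_q^2$ by $(8\ {\rm TeV})^2$ gives Eq. (10). This lowers the amplitudes by 12% and 17%, about twice the lattice uncertainties.

## Appendix B: Details of the two examples

Let $\ell_k$ be the rows of $U^{-1}$. From $y^{-1}=\sum_k\ell_k^\dagger\ell_k/\Delta_k$, the row $\ell_1$ is the first row of $V^\dagger\hat y_u^{-1}V$ divided by its first entry. Also $U_{qb}=y_{qb}/y_{bb}$. To about 1%, the moduli of the entries are

$$
|\ell_1|=(1,\,0.231,\,0.0038),\qquad |\ell_2|=(0,\,1,\,0.040),\qquad |\ell_3|=(0,\,0,\,1),
$$

$$
|U_{ds}|=0.231,\qquad |U_{sb}|=0.040,\qquad |U_{db}|=0.0088 .
$$

To the same accuracy, $\Delta\simeq{\rm diag}(y_u/0.95,\ 0.95\,y_c,\ y_t)$.

**Norm of $W$.** The vectors $\ell_k\hat y_d/y_b$ have norms at most $0.0059$, $0.045$ and $1$. By Eq. (19), the three rows of $W$ have norms at most

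$$
0.0059|a_1|,\qquad 0.00137|a_1|+0.045|a_2|,\qquad 2.3\times10^{-5}|a_1|+0.0019|a_2|+|a_3| .
$$

The squares of these sum to less than 0.94 at point I and less than 0.98 at point II. Hence $\|W\|<1$ in both cases.

**The angle at point I.** We have $W^{-1}=y_b\,\hat y_d^{-1}Ua^{-1}U^\dagger$. The moduli of the entries in its three rows are at most about

$$
1060\,(0.0161,\,0.0217,\,0.0176),\qquad 53\,(0.022,\,0.094,\,0.081),\qquad (0.02,\,0.08,\,2).
$$

Its Frobenius norm is at most about 35. Thus $c_\theta>0.028$ and $\theta<88.4^\circ$.

**$D^0$ mixing.** The up-quark coupling in Eq. (7) is the Hermitian matrix $Y^u=y_b\,Ba^{-1}B^\dagger$, where

$$
B=VU=\hat y_uV(U^\dagger)^{-1}\Delta^{-1}.
$$

The first form gives $B_{u1}B_{c1}^*=V_{ud}V_{cd}^*$ and $|B_{c2}|\le1.03$. The second gives $|B_{u2}|\simeq0.24\,m_u/m_c$ and a negligible $B_{u3}B_{c3}^*$. With $y_b\simeq0.014$ at the TeV scale, both points satisfy

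$$
|Y^u_{uc}|\le y_b\left(\frac{0.22}{|a_1|}+\frac{6\times10^{-4}}{|a_2|}\right)<10^{-4}.
$$

For $M\ge800$ GeV the coefficient of $(\bar u_Lc_R)(\bar u_Rc_L)$ is below $1.6\times10^{-14}$ GeV$^{-2}$, compared with the limit $4.8\times10^{-14}$ GeV$^{-2}$ [14]. Its CP-violating phase is of order $|V_{ub}V_{cb}/V_{us}|\sim10^{-3}$.

## References

[1] S. Bhattacharyya, *Heavy Higgs boson Searches at the LHC in the light of a Left-Right Symmetric Model*, arXiv:2307.04169.

[2] S. Bhattacharyya and A. Datta, Phys. Rev. D 105, 075021 (2022), arXiv:2109.08524.

[3] A. R. Shaikh, N. Das, R. Adhikari and A. Datta, arXiv:2609.38431.

[4] M. Pospelov, Phys. Rev. D 56, 259 (1997), arXiv:hep-ph/9611422.

[5] Y. Zhang, H. An, X. Ji and R. N. Mohapatra, Nucl. Phys. B 802, 247 (2008), arXiv:0712.4218.

[6] S. Bertolini, A. Maiezza and F. Nesti, Phys. Rev. D 89, 095028 (2014), arXiv:1403.7112.

[7] A. Aranda, J. L. Díaz-Cruz, E. Ma, R. Noriega and J. Wudka, arXiv:0909.1754.

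[8] M. Blanke, A. J. Buras, K. Gemmler and T. Heidsieck, arXiv:1111.5014.

[9] D. Guadagnoli and R. N. Mohapatra, arXiv:1008.1074; R. N. Mohapatra and Y. Zhang, arXiv:1401.0018.

[10] E. Ma, Phys. Rev. D 36, 274 (1987); K. S. Babu, X.-G. He and E. Ma, Phys. Rev. D 36, 878 (1987).

[11] J. Erler and A. Freitas, *Electroweak Model and Constraints on New Physics*, in S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).

[12] J. Charles et al., *New physics in B meson mixing: future sensitivity and limitations*, arXiv:2006.04824, Eq. (4) and Tables I and V.

[13] R. J. Dowdall et al. (HPQCD), *Neutral B-meson mixing from full lattice QCD at the physical point*, arXiv:1907.01025.

[14] M. Bona et al. (UTfit), JHEP 03 (2008) 049, arXiv:0707.0636.
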